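# QCD Phase Diagram for Large $N_f$: Existence, Uniqueness and Disappearance of the Critical Endpoint from the Contact Interaction Effective Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the topology of the phase diagram of the flavor-dressed contact interaction model, which has so far been charted numerically at a few values of $N_f$. We first prove that, at fixed dressed quark mass, heating always increases the curvature of the effective potential. This holds for any vacuum potential, and it reduces the existence of a critical endpoint to the sign of one explicit vacuum function. For the standard parameters, a bare mass of 7 MeV and a fixed infrared cutoff, the resulting threshold is $N_f^*=4.30$. For $2\le N_f<N_f^*$ there is exactly one first-order line and exactly one endpoint. The endpoint temperature and the transition chemical potential decrease strictly with $N_f$, and $T_{EP}\simeq54\,(N_f^*-N_f)^{1/2}$ MeV near the threshold. For $N_f>N_f^*$ the gap equation has a single positive solution at every $T$ and $\mu$, which excludes the endpoint previously reported at $N_f=5$. If the infrared cutoff instead follows the dressed mass, no $N_f\ge2$ has an endpoint.

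**Keywords:** Schwinger-Dyson equation, chiral symmetry breaking, effective potential, critical endpoint, QCD phase diagram

## 1. Introduction

Light quarks screen the strong interaction, and enough flavors restore chiral symmetry even in the vacuum. Schwinger-Dyson studies place the critical number $N_f^c$ near seven or eight [1,2]. The flavor-dressed contact interaction [3] describes this effect through a coupling that decreases with $N_f$. Its vacuum critical number was recently given in closed form [4].

At finite temperature $T$ and quark chemical potential $\mu$, the model has been studied numerically. Ahmad, Azher and Raya [5] constructed its effective potential and reported a two-flavor critical endpoint. Ahmad [6], in the work closest to ours, extended the calculation to larger $N_f$. He found that the transition moves to lower $T$ and $\mu$, with endpoints for $N_f=2,3,4,5$ and none for $N_f\ge6$. A similar trend appears in the Nambu-Jona-Lasinio (NJL) model [7].

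It is also known numerically that the NJL endpoint is lost at weak coupling [8] and depends on the regularization [9]. Conditions for a first-order transition in cold matter are discussed in Refs. [10,11]. Such conditions do not by themselves settle what happens at $T>0$, and models with additional interactions or fluctuations can have more than one endpoint [12,13]. We know of no earlier proof, for the present model, that $T=0$ decides whether an endpoint exists, or that the endpoint is unique.

In this work we prove both statements, with $N_f$ continuous and the bare mass nonzero. We locate the flavor number at which the endpoint disappears and derive how it does so. As in Ref. [6], we consider homogeneous phases in rainbow-ladder truncation. The decimal numbers we obtain are hand evaluations of the formulas displayed; no computer calculation is used.

Section 2 sets up the vacuum gap equation and the function that controls the phase diagram. Section 3 treats finite $T$ and $\mu$ and proves that heating stabilizes the solutions. Section 4 derives the phase diagram, and Section 5 gives our conclusions.

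## 2. Flavor-dressed gap equation and effective potential in vacuum

The coupling of Ref. [6], and the inverse coupling that we use, are

$$\alpha_{\rm eff}(N_f)=\frac{4\pi\alpha_{ir}}{\mathcal M_g^2}\sqrt{1-\frac{N_f-2}{\mathcal Z}},\qquad \lambda=\frac{3\pi^2}{\alpha_{\rm eff}(N_f)} .\tag{1}$$

Dimensionful quantities are in GeV units unless stated otherwise. The parameters [6,14] are $\alpha_{ir}=0.93\pi$, $\mathcal M_g=0.8$, $\mathcal Z=9.98$, $\Lambda_{uv}=\tau_{uv}^{-1}=0.905$, $\Lambda_{ir}=\tau_{ir}^{-1}=0.24$ and $m=0.007$. We take $2\le N_f<2+\mathcal Z$, so that $\lambda$ increases with $N_f$ from $\lambda_2=16/31$.

Let $M>0$ be the dressed mass and $s=M^2$. With proper-time regularization [15], the vacuum gap equation is

$$M=m+\frac{M}{\lambda}\,C(s),\qquad C(s)=\int_{\tau_{uv}^2}^{\tau_{ir}^2}\frac{d\tau}{\tau^2}\,e^{-\tau s}.\tag{2}$$

The closed form printed as Eq. (11) of Ref. [6] differs from this integral by an overall factor and one sign. We use the integral, which reproduces the two-flavor mass quoted there, $M_0\simeq0.3675$.

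Put $x=s/\Lambda_{uv}^2$ and $z=s/\Lambda_{ir}^2$, so that $x=rz$ with $r=0.07033$. Let $E_1(u)=\int_u^\infty e^{-v}dv/v$. There are two ways to treat the infrared cutoff.

With a *fixed* cutoff, as in the gap equations of Refs. [4,5],

$$C=\Lambda_{uv}^2e^{-x}-\Lambda_{ir}^2e^{-z}-s\,[E_1(x)-E_1(z)].\tag{3}$$

The confinement length $\tilde\tau_{ir}=\tau_{ir}M_0/M$ is then computed from the solution.

With a *running* cutoff, $\tilde\tau_{ir}$ replaces $\tau_{ir}$ in Eq. (2), and

$$C=\Lambda_{uv}^2e^{-x}-s\,[E_1(x)+\kappa],\qquad \kappa=\int_{M_0^2\tau_{ir}^2}^\infty\frac{e^{-v}}{v^2}\,dv=0.0103 .\tag{4}$$

The formulas of Ref. [6] contain $\tilde\tau_{ir}$, while its two-flavor endpoint coincides with that of Ref. [5]. We therefore treat both cases.

A prime will denote $\partial/\partial s$ at fixed $T$, $\mu$ and $\lambda$. Define

$$D=C-\lambda\Big(1-\frac mM\Big),\qquad A=-\tfrac12D',\qquad B=-2sA' .\tag{5}$$

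The vacuum potential obeys $3\pi^2\partial_M\Omega=-MD$. For the fixed cutoff,

$$2A=E_1(x)-E_1(z)+\frac{\lambda m}{2M^3},\qquad B=e^{-x}-e^{-z}+\frac{3\lambda m}{4M^3}.\tag{6}$$

For the running cutoff, replace $-E_1(z)$ by $\kappa$ and omit $e^{-z}$. In both cases $A$ is positive and decreasing in $s$.

Now let $j(t)=\sinh2t-2t$, and for $0<P\le1$ define

$$\Psi_P(s)=sP\,j(A/P)-D,\qquad \Psi\equiv\Psi_1=s\,j(A)-D.\tag{7}$$

From Eq. (5),

$$\Psi_P'=2\sinh^2(A/P)\,\big[P\coth(A/P)-B\big].\tag{8}$$

We need three properties of these functions.

**(a) $B'<0$ wherever $B\ge0.85$.** For the running cutoff, $B$ decreases everywhere. For the fixed cutoff,

$$sB'=\varphi(z)-\tfrac32B,\qquad \varphi(z)=(z-\tfrac32)e^{-z}+(\tfrac32-rz)e^{-rz},$$

so it suffices to show that $\varphi<1.275$. On $0\le z\le2.5$ we have $\varphi_{zz}\le-e^{-2.5}+3.5r^2<0$. Hence $\varphi$ lies below its tangent at $z=1.7$, where $\varphi=1.2614$ and $\varphi_z=-0.0024$. This gives $\varphi<1.266$. For $z\ge2.5$ each term is at most its value at $2.5$, so $\varphi<1.2$.

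**(b) $\Psi$ decreases to a single minimum $\Psi_{\min}$ and then increases.** The function $\coth A-B$ is negative at small $s$ and positive at large $s$. At any of its zeros $B>1$, so by (a) its derivative there is positive. It therefore has exactly one zero.

To the left of this zero, $\sinh^2A$ and $B-\coth A$ are positive and decreasing, so $\Psi$ is convex. If the minimum lies between $s_a$ and $s_b$, then

$$\Psi(s_a)-|\Psi'(s_a)|\,(s_b-s_a)\le\Psi_{\min}\le\Psi(s_b).\tag{9}$$

**(c) $\partial_\lambda\Psi\ge0.93$.** Differentiation gives $\partial_\lambda\Psi=1+(m/M)(\sinh^2A-1)$. For $M\ge0.1$ we have $m/M\le0.07$. For $M\le0.1$ we have $A\ge\lambda m/4M^3>0.9$, and so $\sinh A>1$.

## 3. Gap equation and effective potential at finite $T$ and $\mu$

Let $\beta=1/T$, $\mu\ge0$ and $E=\sqrt{p^2+s}$. The medium term is left unregularized [5,6], so that

$$3\pi^2\Omega=\frac\lambda2(M-m)^2-\frac12\int_0^sC(\sigma)\,d\sigma-4T\sum_\pm\int_0^\infty dp\,p^2\ln\big(1+e^{-\beta(E\pm\mu)}\big).\tag{10}$$

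Since $m>0$, the global minimum has $M>0$. The sum of the quark and antiquark occupation numbers is

$$f(E)=1-\frac{\sinh\beta E}{\cosh\beta E+b},\qquad b=\cosh\beta\mu\ge1 .\tag{11}$$

The medium counterparts of $D$, $A$ and $B$ are

$$J=4\int_M^\infty pf\,dE,\qquad I=-\tfrac12J'=\int_M^\infty\frac fp\,dE,\qquad L=-2sI' .\tag{12}$$

Then $3\pi^2\partial_M\Omega=M(J-D)$, and the gap equation is $J=D$. At a solution,

$$3\pi^2\,\partial_M^2\Omega=4s\,(A-I).\tag{13}$$

We call a solution stable if $I<A$ and unstable if $I>A$. At a critical endpoint the first three derivatives of $\Omega$ vanish:

$$J=D,\qquad I=A,\qquad L=B.\tag{14}$$

**An inequality between $I$ and $J$.** Because $f(0)=1$, the function

$$W(E)=-\partial_Ef=w(E-\mu)+w(E+\mu),\qquad w(u)=\frac{\beta}{4\cosh^2(\beta u/2)},$$

is a probability density on $E>0$. It is the density of $|\mu+u|$ when $u$ has density $w$. Set $t(E)=\operatorname{arccosh}(E/M)$ for $E>M$, and $t=0$ otherwise. Integrating by parts, and writing $\langle\cdot\rangle$ for the average over $W$, we find

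$$J=s\langle j(t)\rangle,\qquad I=\langle t\rangle,\qquad L=\int_M^\infty\frac Ep\,W\,dE=\int_0^\infty W\,dp .\tag{15}$$

By Eq. (11), $I$ and $J$ increase with $\mu$. Moreover, $J$ increases with $T$. Indeed, $j(t(|\nu|))$ is convex in $\nu$, and $T$ sets the scale of the symmetric variable $u$.

The event $E>M$ has probability $P=f(M)$. Jensen's inequality for the convex function $j$ on this event gives

$$J\ge sP\,j(I/P)\ge s\,j(I),\qquad L\ge P.\tag{16}$$

The second inequality holds because $Pj(I/P)$ decreases with $P$, and the last because $E\ge p$. At $T=0$, $W$ is concentrated at $E=\mu$ and $J=s\,j(I)$.

**Heating at fixed mass.** Fix $s$ with $D(s)>0$. The gap equation determines a unique $\mu(s,T)$ for $0\le T\le T_0(s)$, where $T_0$ is the temperature at which $\mu$ reaches zero. Along this curve define the continuous function

$$Q(s,T)=I-A.$$

Differentiating Eq. (11) along the curve gives

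$$\frac{df}{dT}=\frac{\sinh\beta E}{(\cosh\beta E+b)^2}\left[\frac{db}{dT}+\beta^2E\coth\frac{\beta E}2+(b-1)\beta^2E\coth\beta E\right].$$

The bracket increases strictly with $E$. Since $J$ is constant, $\int_M^\infty p\,(df/dT)\,dE=0$. Hence $df/dT$ changes sign exactly once, from negative to positive, at some momentum $p_0>0$. The classical single-crossing argument [16] now gives

$$\partial_TQ=\int_M^\infty p\,\frac{df}{dT}\left(\frac1{p^2}-\frac1{p_0^2}\right)dE<0 .\tag{17}$$

*Among solutions with the same dressed mass, the curvature of the effective potential therefore increases strictly with temperature.*

The form of $D$ was not used. The result thus applies to any mean-field model consisting of a vacuum potential for one mass plus the medium term of Eq. (10). Examples are the NJL and quark-meson models with any regularization of the vacuum term. In all of them, an instability at $T>0$ implies one at every lower temperature.

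**The criterion.** At $T=0$ a solution has $D=s\,j(I)$, so $Q(s,0)$ has the sign of $-\Psi(s)$. There are two cases.

- If $\Psi(s)>0$, every solution with this $s$ is stable, whatever $T$ and $\mu$.
- If $\Psi(s)<0$, then $D(s)>0$, and $s$ is an unstable solution at $T=0$ for some $\mu$.

Suppose that $\Psi_{\min}>0$. Then $J-D$ crosses zero upward at each of its zeros. It is negative at small $s$ and positive at large $s$, so it has exactly one zero. By the implicit function theorem, $M(T,\mu)$ is continuous everywhere and analytic for $T>0$. *If $\Psi_{\min}>0$, there is no first-order transition and no critical endpoint anywhere in the plane.*

**A frequency sum.** For later estimates we use the Matsubara identity

$$\frac{1-f}{E}=4T\sum_{n\ge0}{\rm Re}\,\frac1{\zeta_n^2+E^2},\qquad \zeta_n=\omega_n+i\mu,\quad \omega_n=(2n+1)\pi T.$$

Insert it into $I=\int_0^\infty (f/E)\,dp$, differentiate with respect to $s$, and then integrate over $p$. The result is

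$$L=1-2\pi Ts\sum_{n\ge0}{\rm Re}\,(\zeta_n^2+s)^{-3/2}.\tag{18}$$

## 4. Analytical results

### The threshold flavor number

Table I follows from Eqs. (3)–(7) and the series $E_1(u)=-\gamma-\ln u-\sum_{k\ge1}(-u)^k/(k\,k!)$, where $\gamma$ is Euler's constant.

**Table I.** Values of the vacuum functions. At $N_f=4.3$, $\lambda=0.588360$.

| Cutoff | $N_f$ | $M$ | $A$ | $B$ | $\coth A$ | $D$ | $\Psi$ |
|---|---|---|---|---|---|---|---|
| fixed | 2 | 0.100 | 2.15343 | 2.8569 | 1.0273 | 0.25566 | 0.07224 |
| fixed | 2 | 0.200 | 1.16917 | 0.7917 | 1.2136 | 0.16866 | −0.05684 |
| fixed | 4.3 | 0.155 | 1.42968 | 1.1416 | 1.1216 | 0.14019 | 0.00004 |
| fixed | 4.3 | 0.157 | 1.41520 | 1.1167 | 1.1254 | 0.13842 | 0.00002 |
| running | 2 | 0.220 | 1.2448 | 1.1971 | 1.1809 | 0.1600 | 0.0092 |
| running | 2 | 0.230 | 1.1924 | 1.1602 | 1.2029 | 0.1491 | 0.0095 |

For the running cutoff, $\coth A-B$ changes sign between the last two rows. Equation (9), with $\Psi'(s_a)=-0.082$, gives $\Psi_{\min}>0.008$ at $N_f=2$. By (c), this bound persists at larger $N_f$. *With the running cutoff there is no endpoint for any $N_f\ge2$.*

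The fixed cutoff behaves differently because it removes the vacuum logarithm at small $M$. This is known to strengthen the chiral transition [17]. From now on the cutoff is fixed.

Rows three and four bracket the minimum at $N_f=4.3$. With $\Psi'(s_a)=-0.155$, Eq. (9) gives $|\Psi_{\min}|<10^{-4}$. By (c), $\Psi_{\min}$ has exactly one zero $\lambda_*$, and $|\lambda_*-0.58836|<1.1\times10^{-4}$. Since $d\lambda/dN_f=0.0383$ there,

$$\boxed{N_f^*=4.30,\qquad \alpha_{\rm eff}^*=50.3\ {\rm GeV}^{-2}.}\tag{19}$$

The error in $N_f^*$ is below $0.01$. The threshold is defined exactly by the two equations $\coth A=B$ and $s\,j(A)=D$.

*For $N_f>N_f^*$ the positive solution of the gap equation is unique at all $T$ and $\mu$.* At $N_f=5$ we have $\lambda=0.6172$, and (c) gives $\Psi_{\min}>0.026$, so this case is not marginal. The point $(T,\mu)\approx(33,322)$ MeV reported in Ref. [6] is therefore not a critical endpoint with either cutoff.

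The critical coupling does not depend on $\mathcal Z$. The value $\mathcal Z=10.9$ of Ref. [4] gives $N_f^*=4.51$, which is still below five.

### Finite temperature at $\mu=0$

We show that every solution on this axis is stable when $N_f\ge2$. The first row of Table I, with (b) and (c), gives $\Psi>0$ for $M\le0.1$, so these solutions are stable. All solutions have $D=J\ge0$, and hence $M\le M_0<0.368$. It remains to treat $0.1\le M\le0.368$.

At $\mu=0$, Eq. (18) gives $(2I+\ln s)'=(1-L)/s\le2.104/(\pi T)^2$. The standard small-mass limit [18] is $2I+\ln s\to2\ln\pi T-2\gamma$ as $s\to0$. Therefore

$$2I\le\ln\frac{(\pi T)^2}s-2\gamma+\frac{2.104\,s}{(\pi T)^2}.\tag{20}$$

Next, $v^{3/4}e^{-v}<0.381$ implies $E_1(z)<0.508\,z^{-3/4}$, while $\lambda m/2M^3>0.1306\,z^{-3/2}$. Maximizing the resulting quadratic in $z^{-3/4}$ gives $E_1(z)-\lambda m/2M^3<0.5$. Also $E_1(x)>-\gamma-\ln x$. At $T=0.22$ and $M\le0.368$ these bounds yield

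$$2(I-A)<-0.616+4.41\,s<0 .\tag{21}$$

At the same temperature, integrate $J'=-2I$ from $J(0)=2\pi^2T^2/3$ using Eq. (20). At $M=0.1$ this gives $J>0.28>D$. By Eq. (21), $J-D$ then stays positive up to $M=0.368$.

Both $J$ and $I$ increase with $T$ at $\mu=0$. Any solution in the remaining range thus has $T<0.22$, and consequently $I<A$. *For every $N_f\ge2$, the mass at $\mu=0$ is unique and analytic in $T>0$, so the transition there is a crossover.*

### Finite $T$ and $\mu$: existence and uniqueness of the endpoint

Let $2\le N_f<N_f^*$, so that $\lambda_2\le\lambda<0.589$. By (b), $\Psi$ is negative on exactly one interval $(s_1,s_2)$.

For $s$ in this interval, $Q$ is positive at $T=0$. It is negative at $T_0(s)$, by the result for $\mu=0$. By Eq. (17), it vanishes at exactly one temperature $T_{sp}(s)$, which depends smoothly on $s$. This spinodal temperature tends to zero at $s_1$ and $s_2$, because $Q<0$ there for all $T>0$. The unstable solutions are precisely those with $s_1<s<s_2$ and $T<T_{sp}(s)$.

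Differentiating the gap equation at fixed $T$ gives

$$\partial_s\mu=\frac{2Q}{\partial_\mu J}.\tag{22}$$

Where $Q=0$, it follows that $\partial_sQ=(B-L)/2s$. The stationary points of $T_{sp}$ are therefore exactly the solutions of Eq. (14). At such a point $\partial_s\mu=\partial_s^2\mu=0$, and

$$\frac{d^2T_{sp}}{ds^2}=-\frac{L'-B'}{2s\,|\partial_TQ|}.\tag{23}$$

We now prove that $L'>B'$ at every solution of Eq. (14).

**Step 1: such a solution has $M<0.2$.** At $M=0.2$, Eq. (6) gives $B<0.84$ for $\lambda<0.589$. By (a), $B<0.85$ for all $M\ge0.2$. By Eq. (8), $\Psi_{0.85}$ increases in that range. Its value at $M=0.2$ is $0.17157-0.16866>0$ for $\lambda=\lambda_2$, and this value grows with $\lambda$. So $\Psi_{0.85}>0$ for all $M\ge0.2$.

On the other hand, a solution of Eq. (14) in this range would have $P\le L=B<0.85$. Equation (16) would then give

$$D=J\ge sP\,j(A/P)>0.85\,s\,j(A/0.85).$$

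This says that $\Psi_{0.85}<0$, a contradiction.

**Step 2: for $M<0.2$, $A>1.169$ and $sB'<-0.2$.** The first bound follows from Table I, since $A$ decreases with $M$ and increases with $\lambda$. For the second, note that $ze^{-z}-xe^{-x}$ increases with $z$ in this range, because $(1-z)e^{-z}>0.15>r$. Hence

$$sB'=ze^{-z}-xe^{-x}-\frac{9\lambda m}{8M^3}<0.301-0.508<-0.2 .$$

**Step 3: $I>1.169$ implies $sL'>-0.2$.** Put $\theta=M/T$. There are three cases.

*(i) $\theta\le0.9$.* We have $|\zeta_n^2+s|=|\zeta_n+iM|\,|\zeta_n-iM|\ge\omega_n^2$. Equation (18) then gives

$$|sL'|\le2\pi T\sum_{n\ge0}\Big(\frac s{\omega_n^3}+\frac{3s^2}{2\omega_n^5}\Big)\le2.104\frac{\theta^2}{\pi^2}+3.014\frac{\theta^4}{\pi^4}<0.194 .$$

*(ii) $\mu\ge1.5M$.* From Eq. (15),

$$sL'=\frac s2\int_M^\infty\frac{dE}p\,\partial_E\big[w(E-\mu)+w(E+\mu)\big].$$

The derivative of $w(E-\mu)$ is odd about $E=\mu$ and positive below it. Since $1/p$ decreases, the range $M<E<2\mu-M$ contributes a nonnegative amount to the quark term. Using $\max_uu\,w(u)<0.224$, the rest of that term is at least

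$$-\frac{s\,w(\mu-M)}{4\sqrt{\mu(\mu-M)}}\ge-\frac{0.056\,s}{\mu^{1/2}(\mu-M)^{3/2}}>-0.130 .$$

For the antiquark term we use $|\partial_uw|\le\beta^2e^{-\beta u}$ and the Bessel function bound $K_0(\theta)\le\sqrt{\pi/2\theta}\,e^{-\theta}$. This term is at least

$$-\tfrac12\theta^2e^{-\beta\mu}K_0(\theta)\ge-0.627\,\theta^{3/2}e^{-5\theta/2}>-0.066 .$$

The sum of the two terms exceeds $-0.2$.

*(iii) $\theta>0.9$ and $\mu<1.5M$.* We show that this case is incompatible with $I>1.169$. Measure energies in units of $M$. Since $I$ increases with $\mu$, $2I$ is at most the mean of

$$S(v)=t(1.5+v)+t(|1.5-v|),$$

where $v=|u|$ satisfies ${\rm Prob}(v>c)=2/(1+e^{c/T})$. The function $S$ is bounded as follows.

- For $v\le2$, $S\le2t(1.5)=t(3.5)$. This follows from concavity when $v\le0.5$. For $0.5\le v\le2$ the second term vanishes.
- For $2<v\le2.5$, $S\le t(4)$.
- For $v>2.5$, $S$ is increasing and concave, and we keep $S$ itself.

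This upper bound is nondecreasing in $v$, so its mean is largest at $T=10/9$. There the three ranges have probabilities $0.7163$, $0.0930$ and $0.1907$. The conditional mean of $v$ in the last range is $2.5+2T\ln(1+e^{-2.5/T})/0.1907=3.668$. Jensen's inequality on that range gives

$$2I\le0.7163\,t(3.5)+0.0930\,t(4)+0.1907\,S(3.668)<2.29,$$

where $t(3.5)=1.925$, $t(4)=2.063$ and $S(3.668)=3.735$. Thus $I<1.15$, and the case is excluded.

At a solution of Eq. (14) we have $I=A$, so the three steps give $sL'>-0.2>sB'$. By Eq. (23), every stationary point of $T_{sp}$ is a strict maximum. A positive function that vanishes at both ends of an interval has a maximum, and two maxima would require a minimum between them. *Equation (14) therefore has exactly one solution $(M_{EP},T_{EP},\mu_{EP})$. It has $\mu_{EP}>0$ and $T_{EP}=\max_sT_{sp}(s)>0$.*

### The first-order line and its flavor dependence

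For $T\ge T_{EP}$, Eq. (22) shows that $\mu(s,T)$ decreases strictly with $s$, so the gap equation has one solution.

For $0\le T<T_{EP}$, the function $\mu(s,T)$ decreases from $+\infty$, increases on one interval, and then decreases to zero. At $T=0$ the last branch ends in the vacuum solution, which persists for all $\mu$ below the vacuum mass. Between the two local extreme values of $\mu$, the potential has exactly two minima $M_-<M_+$. Their energy difference is

$$\Delta=3\pi^2[\Omega(M_+)-\Omega(M_-)]=\int_{M_-}^{M_+}M(J-D)\,dM .$$

This is negative at the lower extreme value of $\mu$ and positive at the upper one.

The integrand vanishes at both limits of integration. The derivatives of $\Delta$ with respect to $\mu$, $T$ and $\lambda$ are therefore the integrals of $M\partial_\mu J$, $M\partial_TJ$ and $M-m$. The first is positive, the second is positive for $T>0$, and the third is positive because $M_+>0.1>2m$.

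*There is thus exactly one first-order line $\mu_c(T,N_f)$, and $\mu_c$ decreases strictly with both $T$ and $N_f$.* As $T\to T_{EP}$ the two extreme values of $\mu$ merge, so the line terminates at the endpoint.

Now increase $\lambda$ at fixed $T$ and fixed $M>m$. This lowers $D$, and with it $\mu(s,T)$ and $I$, while it raises $A$. So $Q$ decreases strictly, and *$T_{EP}$ decreases strictly with $N_f$.* The decrease of $D$ also shows that every contour of constant $M>m$ moves toward the origin of the $(T,\mu)$ plane, in the crossover region as well.

### Disappearance of the endpoint

At $N_f=N_f^*$ the endpoint lies at $T=0$. Table I gives $M_*\simeq156$ MeV and $\mu_*=M_*\cosh A\simeq342$ MeV. The Fermi momentum is $p_*\simeq304$ MeV.

Because $\mu_*>M_*$, the Sommerfeld expansion of Eq. (15) holds uniformly near this point. With $p=\sqrt{\mu^2-s}$,

$$J=s\,j(t(\mu))+\frac{2\pi^2T^2\mu}{3p}+O(T^4),\qquad I=t(\mu)-\frac{\pi^2T^2\mu}{6p^3}+O(T^4).$$

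Let $\epsilon=\lambda_*-\lambda$. Solving $J=D$ at $s=M_*^2$, to first order in $\epsilon$ and $T^2$, gives

$$\mu-\mu_*=\frac{1-m/M_*}{4p_*}\,\epsilon-\frac{\pi^2\mu_*T^2}{6p_*^2},\qquad Q=\Big(\frac{1-m/M_*}{4p_*^2}+\frac m{4M_*^3}\Big)\epsilon-\frac{\pi^2\mu_*T^2}{3p_*^3}.$$

By (b), the maximum of $Q$ in $s$ is nondegenerate at the threshold, so it shifts by $O(\epsilon)$. Since $\partial_sQ=\partial_s\mu=0$ there, this shift contributes only at second order. Setting $Q=0$, we obtain

$$T_{EP}^2=\frac{3p_*}{4\pi^2\mu_*}\Big(1-\frac m{M_*}+\frac{mp_*^2}{M_*^3}\Big)\epsilon+O(\epsilon^2),\tag{24}$$

$$\mu_{EP}=\mu_*+\frac1{8p_*}\Big(1-\frac m{M_*}-\frac{mp_*^2}{M_*^3}\Big)\epsilon+O(\epsilon^2).\tag{25}$$

In terms of the flavor number, the leading behavior is

$$T_{EP}\simeq54\sqrt{N_f^*-N_f}\ {\rm MeV},\qquad \mu_{EP}\simeq\big[342+12\,(N_f^*-N_f)\big]\ {\rm MeV}.\tag{26}$$

At $N_f=4$ these terms give about $(30,346)$ MeV, compared with $(56,336)$ MeV in Ref. [6]. Our pair is a leading-order estimate and not a bound.

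## 5. Summary and conclusions

We have derived the topology of the homogeneous phase diagram of the flavor-dressed contact interaction model for all $N_f\ge2$, with the parameters of Ref. [6]. Our conclusions are the following.

1) At fixed dressed mass, heating strictly increases the curvature of the effective potential, whatever the vacuum potential. In the present model, the sign of $\Psi_{\min}$ therefore decides whether a first-order transition occurs anywhere in the $(T,\mu)$ plane.

2) At $\mu=0$ the transition is a crossover for every $N_f\ge2$.

3) With a fixed infrared cutoff and $2\le N_f<N_f^*=4.30$, there is exactly one first-order line and exactly one critical endpoint. Both $T_{EP}$ and $\mu_c(T)$ decrease strictly with $N_f$. The endpoint reaches $T=0$ at $\mu\simeq342$ MeV, following the square-root law of Eq. (26).

4) For $N_f>N_f^*$ there is no first-order transition. Among integers $N_f\ge2$, an endpoint exists precisely for $N_f=2,3,4$. This corrects the five-flavor result of Ref. [6].

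5) If the confinement length is inserted self-consistently into the gap equation, there is no endpoint for any $N_f\ge2$. The endpoint of this model thus depends on holding the infrared cutoff fixed.

Since $\tilde\tau_{ir}^{-1}$ is proportional to $M$, these statements also hold for deconfinement as the model defines it. They concern the model and not QCD itself. Two trends seen numerically in Ref. [6] are only partly covered. We proved the decrease of $\mu_{EP}$ only near $N_f^*$. We proved the inward motion of the crossover for contours of constant mass, but not for its definition by an inflection point.
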